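# Uniqueness and Non-Uniqueness for the Infinity Laplacian with Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet problem for the normalized infinity Laplacian has a unique solution if the equation contains a continuous *gradient* drift. For general drifts uniqueness has been an open question. We prove two complementary results. For Lipschitz drifts, the comparison principle holds on small domains *in every dimension*. For Hölder drifts it fails *already in dimension four*: there is a Hölder vector field for which solutions are non-unique on arbitrarily small balls. Both results also cover a position-dependent bias. The first rests on a weighted doubling of variables. The second combines a planar Whitney arc with corrugations that act differently on two non-parallel gradients.

## I. Introduction

### A. Backgrounds

*1) Tug-of-War.* Two players toss a fair coin, and the winner moves a token by a small step. When the token reaches the boundary of a domain $\Omega\subset\mathbb R^n$, one player pays the other an amount that depends on the exit point. As the step size vanishes, the value of this game converges to a solution of
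$$\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=0$$
[14]. Jensen [9] proved that the boundary values determine this solution.

*2) Drift and Bias.* Suppose that a wind $b(X)$ also moves the token, or that the coin has a bias $\beta(X)$. The equation then becomes
$$\Delta_\infty u+|Du|^2H(X,Du)=0,\tag{1}$$
with $H=b(X)\cdot p$ or $H=\beta(X)|p|$ respectively (see [5], [10], [13]). After division by $|Du|^2$, this is the normalized infinity Laplacian with a first-order term.

Uniqueness is known for constant bias. It follows from the theorem of Barles and Busca [4] on position-independent equations, and was proved in greater generality in [13] and [1]. The work closest to ours is by López-Soriano, Navarro-Climent and Rossi [10]. They proved uniqueness for every continuous gradient field $b$, and existence for Lipschitz fields. Uniqueness for fields that are not gradients was left open. Comparison results for variable drifts such as those in [6] use a strict inequality or a zeroth-order term, and (1) has neither. The non-uniqueness example in [14] needs a sign-changing source, which (1) does not have either.

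*3) Critical Points.* A concave function of a supersolution is a strict supersolution, but only where the gradient is nonzero. The difficulty therefore lies at critical points. For position-independent equations one avoids them by translating the solution [4]. This is impossible for (1).

### B. Contributions

*1) Lipschitz Drifts.* Suppose that $H$ is $M$-Lipschitz in $p$, and $L|p|$-Lipschitz in $X$. We prove comparison on every domain inside a ball of radius $R$ with
$$6MR+4LR^2<1$$
(Thm. III.1). No condition is placed on the dimension or on the structure of the drift. The proof uses a penalization whose scale varies with position. This idea goes back to Caffarelli's sup-convolutions with variable radius [7].

*2) Hölder Drifts.* We show that the theorem of [10] does not extend to general continuous fields. In dimension four, and hence in all higher dimensions, there are a Hölder drift and a Hölder bias for which uniqueness fails on every small ball around the origin (Thm. IV.1). By Thm. III.1, no such example can be Lipschitz.

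The construction borrows three classical ideas:

- Aronsson's singular solution [2];
- Whitney's function that is non-constant on an arc of critical points [16], which Mather [11] used for Hamilton–Jacobi equations;
- high-frequency corrugations in the manner of Nash [12].

In dimension four the arc must be planar, so the Whitney function cannot be $C^2$. Our estimates accommodate its unbounded Hessian.

*3) Scope.* We do not settle the case of Lipschitz drifts on large domains, or that of continuous drifts in dimensions two and three. The Hölder exponent in our example is small, and we do not compute it.

### C. Organization of this Paper

In §II we collect facts on viscosity solutions. The comparison principle is proved in §III and the counterexample is built in §IV. We conclude in §V. The proofs of the standard lemmas and of the estimates for our explicit functions are in the appendices.

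## II. Preliminaries

We write $A[\xi,\xi]=\langle A\xi,\xi\rangle$, and $|p\wedge q|$ for the area of the parallelogram spanned by $p$ and $q$. The ball of radius $r$ about the origin is $B_r$. The symbols $\lesssim$ and $\asymp$ hide positive constants.

Throughout, $\Omega$ is bounded and open, and $H$ is continuous on $\overline\Omega\times\mathbb R^n$ and positively 1-homogeneous in $p$. In particular $|H(X,p)|\le M|p|$ for some $M$.

**Definition II.1 (viscosity solution).** A continuous function $u$ is a *subsolution* of (1) if
$$\Delta_\infty\varphi+|D\varphi|^2H(X,D\varphi)\ge0$$
at each local maximum $X$ of $u-\varphi$, for every $\varphi\in C^2$. A *supersolution* is defined dually, and a *solution* is both.

If $v$ is a supersolution, then $-v$ is a subsolution for $-H(X,-p)$. Each statement about subsolutions therefore has a dual.

**Lemma II.2 (cones).** *Let $\vartheta(r)=1-e^{-(M+1)r}$, and let $u\in C(\overline\Omega)$ be a subsolution.*

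1. *Let $Y\notin\Omega$ and $A\ge0$. If $u\le c+A\vartheta(|\cdot-Y|)$ on $\partial\Omega$, then the same holds in $\Omega$.*
2. *If $u\le m$ on a closed ball in $\Omega$ with center $Y$ and radius $r$, then on that ball*
$$u(X)\le u(Y)+(m-u(Y))\,\vartheta(|X-Y|)/\vartheta(r).$$
3. *The function $u$ is constant near each of its local maxima.*

**Remark II.3.** The usual definition for the *normalized* equation has one more requirement: if $D\varphi=0$ at the maximum, then $D^2\varphi$ must have a nonnegative eigenvalue. A violation would give $u$ a strict local maximum, which Lem. II.2.3 excludes. The two definitions thus agree.

**Lemma II.4 (Perron).** *Let $\Omega$ be a ball, $f$ be Lipschitz on $\partial\Omega$, and $w\in C(\overline\Omega)$ be a subsolution with $w\le f$ on $\partial\Omega$. Then there is a solution $u\in C(\overline\Omega)$ with $u\ge w$ and $u=f$ on $\partial\Omega$.*

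**Lemma II.5 (removability).** *Let $y_1,y_2$ be two of the coordinates and $\Sigma=\{y_1y_2=0\}$. If $u\in C^1(\Omega)\cap C^2(\Omega\setminus\Sigma)$ satisfies the subsolution inequality classically off $\Sigma$, then it is a subsolution in $\Omega$.*

We also use the *theorem of sums* [8, Thm. 3.2], in the following form. Suppose that $u(X)-v(Y)-\Psi(X,Y)$ has an interior maximum at a point near which $\Psi$ is $C^2$. Then for each $\tau>0$ there are symmetric matrices $A_1,A_2$ such that:

- $(D_X\Psi,A_1)$ is in the closed superjet of $u$ at $X$;
- $(-D_Y\Psi,A_2)$ is in the closed subjet of $v$ at $Y$;
- $\operatorname{diag}(A_1,-A_2)\le D^2\Psi+\tau(D^2\Psi)^2$.

## III. Local Comparison for Lipschitz Drifts

**Theorem III.1 (comparison).** *Let $\Omega$ lie in a ball of radius $R$ in $\mathbb R^n$. Assume*
$$|H(X,p)-H(X,q)|\le M|p-q|,\qquad |H(X,p)-H(Y,p)|\le L|X-Y||p|,$$
*and $6MR+4LR^2<1$. Let $u,v\in C(\overline\Omega)$ be a subsolution and a supersolution of (1). If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

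*Proof.* Assume $\Omega\subset B_R$, and suppose that $m=\max(u-v)>0$.

We first find a maximum off the diagonal. The set $\{u-v=m\}$ is compact in $\Omega$. Take a point on its topological boundary. There $u-v$ is not locally constant. By Lem. II.2.3 and its dual, this point cannot be both a local maximum of $u$ and a local minimum of $v$. Hence for each $\varepsilon>0$ there are $X,Y$ with $|X-Y|<\varepsilon$ and $u(X)-v(Y)>m$.

Put
$$P(X)=\frac{|X|^2}{4R^2},\qquad \Phi=\log|X-Y|-P(X),\qquad \Psi=\varepsilon^{-k}e^{k\Phi}.$$
For large $k$, the maximum of $u(X)-v(Y)-\Psi$ over $\overline\Omega^2$ exceeds $m$. It is attained at a pair with $0<r:=|X-Y|<3\varepsilon$. For small $\varepsilon$ both points are interior.

At this pair let
$$q=\frac{X-Y}{r^2},\qquad p=q-DP(X),\qquad \xi=\frac p{|p|^2},\qquad \zeta=\frac q{|q|^2}.$$
Here $p\ne0$ for small $\varepsilon$. With $\lambda=k\Psi>0$ we have $D_X\Psi=\lambda p$ and $-D_Y\Psi=\lambda q$. The vector $Z=(\xi,\zeta)$ satisfies $D\Phi\cdot Z=0$. Also
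$$|\xi-\zeta|=\frac{|p-q|}{|p||q|}=r\,|DP|\,|\xi|.$$
Since $|DP|\le1/(2R)$ and $D^2P=I/(2R^2)$, we obtain
$$D^2\Psi[Z,Z]=\lambda D^2\Phi[Z,Z]\le\lambda\Big(\frac{|\xi-\zeta|^2}{r^2}-\frac{|\xi|^2}{2R^2}\Big)\le-\frac{\lambda|\xi|^2}{4R^2}.$$

Apply the theorem of sums. The viscosity inequalities read
$$A_1[\xi,\xi]\ge-\lambda|\xi|^2H(X,p),\qquad A_2[\zeta,\zeta]\le-\lambda|\zeta|^2H(Y,q).$$
Subtract them, let $\tau\to0$, and divide by $\lambda|\xi|^2$. This gives
$$\begin{aligned}\frac1{4R^2}&\le H(X,p)-\frac{|p|^2}{|q|^2}H(Y,q)\\&\le M|p-q|+Lr|q|+M\frac{\big||p|^2-|q|^2\big|}{|q|}\le L+\frac{3M}{2R}+\frac{Mr}{4R^2}.\end{aligned}$$
For small $\varepsilon$ this contradicts $6MR+4LR^2<1$. ∎

**Example III.2.** On any bounded domain, the theorem applies to every drift or bias of sufficiently small Lipschitz norm. For the shear $b=\lambda(X_2,0,\dots,0)$ on $B_1$, which is not a gradient when $\lambda\neq0$, it gives uniqueness whenever $|\lambda|<1/10$.

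## IV. Non-Uniqueness for Hölder Drifts

**Theorem IV.1 (non-uniqueness).** *Let $n\ge4$. There are $\alpha\in(0,1)$, $r_0>0$, a vector field $b\in C^\alpha(\overline{B_{r_0}})$ and a function $\beta\in C^\alpha(\overline{B_{r_0}})$ with the following property. Let $H=b\cdot p$ or $H=\beta|p|$. For every $r\in(0,r_0]$, equation (1) has two distinct solutions in $C(\overline{B_r})$ with the same polynomial boundary values.*

Rescaling $B_r$ to $B_1$ replaces $b$ by $rb(r\,\cdot)$. Uniqueness on the unit ball thus fails for drifts of arbitrarily small $C^\alpha$ norm, in contrast with Example III.2.

Our plan is as follows. For $Du\ne0$ put
$$q_u=\Delta_\infty u/|Du|^3.$$
A bias $\beta$ makes $U$ a subsolution and $V$ a supersolution when $-q_U\le\beta\le-q_V$. We therefore seek a pair with $q_U\ge q_V$ such that $U-V$ has a strict maximum. In §IV-B we give a pair that almost satisfies the inequality. In §IV-C we show how to remove the defect.

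### A. Tame Functions

Write $X=(x,y)\in\mathbb R^{n-2}\times\mathbb R^2$, and put
$$\eta_i=y_i^{1/3},\qquad z_i=\tfrac34|y_i|^{4/3},\qquad z=z_1+z_2,\qquad \Sigma=\{y_1y_2=0\}.$$
Then $dz_i/dy_i=\eta_i$ and $z\asymp|y|^{4/3}$. Let $\mathbf e_i$ be the unit vector in the $y_i$ direction.

**Definition IV.2 (tame function).** A function $u\in C^1(\mathcal G)\cap C^2(\mathcal G\setminus\Sigma)$ is *$\Lambda$-tame* on an open set $\mathcal G$ if
$$\partial_{y_i}u=p_i\eta_i,\qquad D^2u=S+\sum_{i=1}^2\frac{c_i}{3\eta_i^2}\,\mathbf e_i\otimes\mathbf e_i\quad\text{off }\Sigma,$$
where $Du,S,c_i,p_i$ are bounded by $\Lambda$ and are $\frac13$-Hölder on $\mathcal G$ with constant $\Lambda$.

For a tame function,
$$\Delta_\infty u=S[Du,Du]+\tfrac13\big(c_1p_1^2+c_2p_2^2\big).\tag{2}$$
We use (2) to extend $\Delta_\infty u$ and $q_u$ across $\Sigma$.

**Example IV.3.** Aronsson's function $z_1-z_2$ has $S=0$ and $(c_1,c_2)=(p_1,p_2)=(1,-1)$, so it is infinity harmonic. For a small constant $h$, the function $(1-h)z_1-z_2$ has $\Delta_\infty=-h+O(h^2)$. We shall use a variable $h$ to absorb errors that come from the $x$ variables.

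### B. A Pair with a Small Defect

Fix the exponents
$$\sigma=1.99,\qquad\kappa=1.96,\qquad\nu=3.91.$$
Since $1/\sigma>1/2$, there is a curve $\gamma:[-1,1]\to\mathbb R^2$ with $\gamma(0)=0$ and
$$|\gamma(t)-\gamma(t')|\asymp|t-t'|^{1/\sigma}.$$
One can take the von Koch curve generated by four similarities of ratio $4^{-1/\sigma}$; see [3]. We regard its image $\Gamma$ as a subset of $\mathbb R^2\times\{0\}\subset\mathbb R^{n-1}$. For $w\in\mathbb R^{n-1}$ put
$$\rho=\operatorname{dist}(w,\Gamma),\qquad d=|w-\gamma(t)|.$$
The symbol $\nabla$ denotes differentiation in $w$.

**Lemma IV.4 (Whitney data).** *Near $t=0$, $w=0$ there are $C^1$ functions $g(w)$, $h(w)$ and $W(t,w)$ with the following properties, for derivatives of orders one to three.*

1. *The functions $g,h$ are smooth off $\Gamma$, and*
$$|g(w)-t|\lesssim d^\sigma,\quad h\asymp\rho^\kappa,\quad|\nabla^lg|\lesssim\rho^{\sigma-l},\quad|\nabla^lh|\lesssim\rho^{\kappa-l}.$$
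2. *The function $W$ is smooth where $d>0$, and*
$$W\asymp d^\nu,\quad|\partial_t^i\nabla^lW|\lesssim d^{\nu-i\sigma-l},\quad(w-\gamma(t))\cdot\nabla W\gtrsim d^\nu.$$

Define functions of $(w,z_1,z_2)$ by
$$F=g+(1-h)z_1-z_2,\qquad G=F-F^2-W(F,w)-z_1z_2+2hz_1.$$
Let $V_0(X)$ and $U_0(X)$ be the values of $F$ and $G$ at
$$w=(x,z^2).$$
We regard $h$ as a function of $X$ in the same way. The last coordinate $z^2$ keeps $w$ away from $\Gamma$ whenever $y\ne0$. This is what controls the unbounded second derivatives of $g$, $h$ and $W$.

**Proposition IV.5.** *There is $C_0$ such that the following hold in $B_{2r_0}$ for all small $r_0$, with constants independent of $r_0$.*

1. *We have $U_0,V_0\in C^1$ and $U_0(0)=V_0(0)=0$. Moreover $V_0-U_0>0$ off the origin, and $V_0-U_0\gtrsim|y|^{11}$.*
2. *Both functions are $2^{Ck}$-tame where $2^{-k-2}<|y|<2^{-k+2}$. Their gradients have length $\gtrsim|y|^{1/3}$ and $\lesssim1$.*
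3. *For $y\neq0$, both $\Delta_\infty U_0$ and $-\Delta_\infty V_0$ are at least $\frac12(h-C_0z^{0.86})$.*
4. *We have $|DU_0\wedge DV_0|\gtrsim|y|^5$.*
5. *On $\mathcal O=\{y\ne0,\ h<4C_0z^{0.86}\}$ we have $DU_0\cdot DV_0\gtrsim|y|^{2/3}$.*

Item 4 is where the arc is essential. On each level set of $V_0$ near the origin, $U_0$ must have a maximum. The arc allows all these maxima to lie at critical points in $\{y=0\}$.

### C. Corrugations

The next lemma increases $q_U-q_V$ by a prescribed amount. We add to $V$ waves whose wave vectors are perpendicular to $DV$. Their cubic interaction has a negative mean and an oscillating remainder. Since $DU$ crosses the waves, a much smaller perturbation of $U$ reproduces the remainder without the mean.

**Lemma IV.6 (corrugation).** *There is $C=C(n)$ such that the following holds for every $\Lambda\ge8$. Assume that:*

- *$U,V$ are $\Lambda$-tame on $\mathcal G$;*
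- *$|y|\ge1/\Lambda$ and $|DU\wedge DV|\ge1/\Lambda$ on $\mathcal G$;*
- *$a:\mathbb R^n\to[0,\Lambda]$ is $\Lambda$-Lipschitz, with compact support at distance at least $1/\Lambda$ from the complement of $\mathcal G$.*

*Then there are $\varphi,\psi\in C_c^\infty(\mathcal G)$ such that $V'=V+\varphi$ and $U'=U+\psi$ satisfy*
$$\big|(q_{U'}-q_{V'})-(q_U-q_V)-a\big|\le1/\Lambda,\tag{3}$$
$$|q_{U'}-q_U|+|q_{V'}-q_V|\le Ca+1/\Lambda.\tag{4}$$
*Both $\varphi$ and $\psi$ have $C^1$ norm at most $\Lambda^{-3}$ and $C^3$ norm at most $\Lambda^C$. They do not depend on $y_i$ where $|y_i|\le\Lambda^{-C}$.*

Adding $\varphi$ replaces $S$ by $S+D^2\varphi$ and $p_i$ by $p_i+\partial_{y_i}\varphi/\eta_i$. Hence $U',V'$ are again tame, with a constant polynomial in $\Lambda$. Also $|DU'\wedge DV'|\ge1/(2\Lambda)$.

*Proof.* We write $O^*(\varepsilon)$ for a quantity bounded by $\Lambda^{C}\varepsilon$. Put $\delta=\Lambda^{-30}$, $\ell=\Lambda^{-C'}$ and $s=\sqrt\ell$. The exponent $C'$ is large, and is chosen after all the constants in the $O^*$ terms. Note that $|DU|$, $|DV|$ and
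$$\omega:=|DU\wedge DV|/|DV|$$
lie between $\Lambda^{-2}$ and $\Lambda$.

*Step 1: the waves.* Fix a smooth $\chi\ge0$ on $\mathbb R$ that is supported in $[-\frac34,\frac34]$, equals $1$ on $[-\frac14,\frac14]$, and satisfies $\sum_{j\in\mathbb Z}\chi(\cdot-j)^3=1$. For $j\in\mathbb Z^n$ put
$$X_j=sj,\qquad\chi_j(X)=\prod_{l}\chi(X^{(l)}/s-j_l),$$
where $X^{(l)}$ is the $l$-th coordinate. We use only those $j$ with $a(X_j)>0$. Let $m_j=10^c$, where $c\in\{0,\dots,2^n-1\}$ encodes $j$ modulo 2. Distinct $\chi_j$ with the same $m_j$ have disjoint supports.

Let $E_j=\mathbf e_i^\perp$ if $|y_i(X_j)|<\delta$, and let $E_j=\mathbb R^n$ if there is no such $i$. There is at most one such $i$, because $|y|\ge1/\Lambda$. Thus $\dim E_j\ge3$.

Projecting $DU(X_j)$ and $DV(X_j)$ to $E_j$ changes each by at most $\Lambda\delta^{1/3}=\Lambda^{-9}$. So the distance from the first projection to the line spanned by the second lies in $[\omega/2,\omega]$. We can therefore choose orthogonal $e,e'\in E_j$ such that, at $X_j$,
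$$e\cdot DV=e'\cdot DV=e'\cdot DU=0,\qquad e\cdot DU=\omega,\qquad1\le|e|=1/|e'|\le2.$$

To $j$ we attach three indices $I=(j,1),(j,2),(j,3)$, with
$$\xi_I=m_j(e+e'),\ \ m_j(3e-e'),\ \ 4m_je\qquad\text{and}\qquad n_I=m_j,\ \ 3m_j,\ \ 4m_j$$
respectively. On the support of $\chi_j$ we have
$$\xi_I\cdot DV=O^*(s),\qquad\xi_I\cdot DU=n_I\omega+O^*(s^{1/3}).\tag{5}$$
The first estimate holds because $D^2V\,\xi_I=O^*(1)$ there. Indeed, $\xi_I$ has a $y_i$ component only if $|y_i|\ge\delta/2$ on that support. The second follows from the Hölder bounds.

Define
$$A_I=-\Big(\frac{a(X_j)}{8m_j^4}\Big)^{1/3}|DV(X_j)|\,\chi_j,\qquad\theta_I=\frac{\xi_I\cdot X}\ell,\qquad\varphi=\ell^{4/3}\sum_IA_I\cos\theta_I.$$
The number of nonzero terms at any point is bounded in terms of $n$.

*Step 2: the effect on $V$.* We have
$$D\varphi=-\ell^{1/3}\sum_JA_J\xi_J\sin\theta_J+O^*(\ell^{5/6}).\tag{6}$$
The function $\varphi$ does not depend on $y_i$ where $|y_i|\le s/4$. The phases do not depend on $y_i$ where $|y_i|\le\delta/2$. Hence $\partial_{y_i}\varphi/\eta_i$ is zero in the first region, $O^*(\ell^{2/3})$ in the rest of the second, and $O^*(\ell^{1/3})$ elsewhere. By (2),
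$$\Delta_\infty V'=\Delta_\infty V+D^2\varphi[DV',DV']+O^*(\ell^{1/3}).$$

With $p=DV'$, the middle term equals
$$\sum_I\Big(-\ell^{-2/3}A_I(\xi_I\cdot p)^2\cos\theta_I-2\ell^{1/3}(DA_I\cdot p)(\xi_I\cdot p)\sin\theta_I+\ell^{4/3}D^2A_I[p,p]\cos\theta_I\Big).$$
By (5) and (6), on the support of $A_I$,
$$\xi_I\cdot p=-\ell^{1/3}\sum_JA_J(\xi_I\cdot\xi_J)\sin\theta_J+O^*(\ell^{1/2}).$$
Since $D^lA_I=O^*(s^{-l})$, it follows that $\Delta_\infty V'=\Delta_\infty V+T+O^*(\ell^{1/6})$, where
$$T=-\sum_{I,J,K}A_IA_JA_K(\xi_I\cdot\xi_J)(\xi_I\cdot\xi_K)\cos\theta_I\sin\theta_J\sin\theta_K.$$

*Step 3: resonances.* Expand $T$ into cosines of the phases $\theta_I\pm\theta_J\pm\theta_K$. Call a term *resonant* if the corresponding integer $n_I\pm n_J\pm n_K$ is zero.

Among the numbers $\{1,3,4\}\cdot10^c$, one is the sum of two only in the case $m+3m=4m$. So the indices of a nonzero resonant term are the three indices attached to a single $j$. Call their wave vectors $\xi_1,\xi_2,\xi_3$ and their common amplitude $A$. Since $\xi_3=\xi_1+\xi_2$, the resonant phase vanishes identically. The resonant terms for this $j$ add up to
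$$\tfrac12A^3\big[(\xi_1\cdot\xi_3)(\xi_2\cdot\xi_3)-(\xi_1\cdot\xi_2)|\xi_3|^2\big]=\tfrac12A^3|\xi_1\wedge\xi_2|^2=8m_j^4A^3.$$
Summing over $j$ gives $-a|DV|^3+O^*(\ell^{1/6})$.

Let $T'$ be the sum of the other terms. Then $|T'|\le Ca|DV|^3+O^*(\ell^{1/6})$, and
$$q_{V'}=q_V-a+T'/|DV|^3+O^*(\ell^{1/6}).\tag{7}$$

*Step 4: the effect on $U$.* Write $T'=\sum_\mu B_\mu\cos(\Xi_\mu\cdot X/\ell)$. Each $B_\mu$ is a constant times a product of three cutoffs. Non-resonance and (5) give $|\Xi_\mu\cdot DU|\ge\omega/2$ on the support of $B_\mu$. Let $k_\mu=O^*(1)$ be the value of
$$\frac{|DU|^3}{|DV|^3(\Xi_\mu\cdot DU)^2}$$
at some point of that support, and put
$$\psi=-\ell^2\sum_\mu k_\mu B_\mu\cos(\Xi_\mu\cdot X/\ell).$$
Then $D\psi=O^*(\ell)$ and
$$D^2\psi=\sum_\mu k_\mu B_\mu\cos(\Xi_\mu\cdot X/\ell)\,\Xi_\mu\otimes\Xi_\mu+O^*(\ell^{1/2}).$$
Like $\varphi$, the function $\psi$ does not depend on $y_i$ where $|y_i|\le s/4$. So $\partial_{y_i}\psi/\eta_i=O^*(\ell^{5/6})$. By (2) and the Hölder bounds on the gradients,
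$$q_{U'}=q_U+T'/|DV|^3+O^*(\ell^{1/6}).\tag{8}$$
For large $C'$, (7) and (8) give (3) and (4). The remaining assertions are read off from the formulas for $\varphi$ and $\psi$. ∎

### D. Proof of Thm. IV.1

*Removing the defect.* Note that $z^{0.86}/|y|\asymp|y|^{0.1466\ldots}=o(|y|^{1/7})$. By Prop. IV.5.2–3 we may therefore fix $r_0$ so small that
$$q_{U_0}\ge-\tfrac14|y|^{1/7},\qquad q_{V_0}\le\tfrac14|y|^{1/7}.$$
Take a Lipschitz cutoff $\chi_*$ that equals $1$ on $\overline{B_{r_0}}$ and vanishes outside $B_{3r_0/2}$. For $y\neq0$ put
$$a=\chi_*\,|y|^{1/7}\min\Big\{1,\Big(3-\frac h{C_0z^{0.86}}\Big)^+\Big\}.$$
For small $r_0$,
$$q_{U_0}-q_{V_0}+a\ge|y|^2\qquad\text{on }\overline{B_{r_0}}\cap\{y\ne0\}.\tag{9}$$
Indeed, where $h\le2C_0z^{0.86}$ the left side is at least $\frac12|y|^{1/7}$. Elsewhere it is $\gtrsim z^{0.86}$ by Prop. IV.5.3.

Use a dyadic partition of unity to write $a=\sum_ka_k$, with $a_k$ supported where $\frac23\le2^k|y|\le\frac32$. Let
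$$\mathcal G_k=\mathcal O\cap\{2^{-k-1}<|y|<2^{-k+1}\}.$$
The sets $\mathcal G_k$ with $k$ of the same parity are disjoint. Each $a_k$ is $2^{Ck}$-Lipschitz. Its support is at distance at least $2^{-Ck}$ from the complement of $\mathcal G_k$, because $h-4C_0z^{0.86}$ is Lipschitz and is at most $-C_0z^{0.86}$ on that support.

We apply Lem. IV.6 in two rounds.

- For each even $k$, apply it to $U_0,V_0,a_k$ on $\mathcal G_k$, with $\Lambda=2^{C_1k}$.
- For each odd $k$, apply it to the resulting pair and $a_k$ on $\mathcal G_k$, with $\Lambda=2^{C_2k}$.

The hypotheses hold in the first round for large $C_1$, by Prop. IV.5.2 and IV.5.4. They hold in the second round for $C_2$ large in terms of $C_1$, by the remark after the lemma.

Call the final functions $U,V$. Each point is affected at most twice. For large $C_1$, the perturbations, their gradients and the errors $1/\Lambda$ are all at most $|y|^{20}$. Thus $U,V\in C^1$, and on $\overline{B_{r_0}}$ the following hold.

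- (i) We have $U(0)=V(0)=0$, and $U<V$ off the origin. This follows from Prop. IV.5.1.
- (ii) For $y\ne0$ we have $q_U\ge q_V$, by (3) and (9).
- (iii) We have $q_U\ge-C|y|^{1/7}$ and $q_V\le C|y|^{1/7}$, by (4).
- (iv) On $\mathcal O$ we have $DU\cdot DV>0$. At the other points with $y\ne0$ nothing has changed, so $q_V<0<q_U$ there.
- (v) On the $k$-th dyadic shell in $|y|$, both functions are $2^{Ck}$-tame. Their gradients have length $\gtrsim|y|^{1/3}$.

*The coefficients.* For $y\ne0$, let $\mathbf n_U,\mathbf n_V$ be the unit gradients, and put
$$\beta=(-q_U)^+-(q_V)^+,\qquad b=\beta\,\frac{\mathbf n_U+\mathbf n_V}{1+(\mathbf n_U\cdot\mathbf n_V)^+}.$$
For $y=0$ put $\beta=0$ and $b=0$. By (ii),
$$q_V+\beta\le0\le q_U+\beta.$$
By (iv), $\mathbf n_U\cdot\mathbf n_V>0$ wherever $\beta\ne0$. Hence $b\cdot\mathbf n_U=b\cdot\mathbf n_V=\beta$.

By (iii), $|\beta|+|b|\lesssim|y|^{1/7}$. By (v) and (2), their $\frac13$-Hölder constants on dyadic shells are at most $|y|^{-C}$ for some $C\geq1$. Consider two points at distance $\epsilon$, and let $|y|$ be the larger of their two values of $|y|$.

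- If $\epsilon\le|y|^{6C}$, the values of $\beta$, and those of $b$, differ by $O(\epsilon^{1/6})$.
- Otherwise they differ by $O(|y|^{1/7})=O(\epsilon^{1/(42C)})$.

So $\beta$ and $b$ are Hölder continuous.

*The two solutions.* For either choice of $H$, the function $U$ is a classical subsolution off $\Sigma$, and $V$ is a classical supersolution off $\Sigma$. By Lem. II.5 they are a subsolution and a supersolution in $B_{r_0}$.

Let $r\le r_0$ and $c=\frac12\min_{\partial B_r}(V-U)$, which is positive by (i). By Weierstrass' theorem there is a polynomial $f$ with $U+c\le f\le V$ on $\partial B_r$. Lem. II.4 and its dual give solutions $u_1\ge U+c$ and $u_2\le V$ that both equal $f$ on $\partial B_r$. They are distinct, since
$$u_1(0)\ge c>0\ge u_2(0).\qquad∎$$

## V. Conclusions and Future Work

For the infinity Laplacian with drift or bias, Lipschitz coefficients give local uniqueness in every dimension. Hölder coefficients do not, from dimension four on. In particular, the gradient assumption in [10] cannot simply be dropped.

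Several questions are not answered here. One is whether the smallness condition in Thm. III.1 can be removed in every dimension. Our weight $P$ must be convex enough to dominate its own squared gradient, and this restricts the size of the domain. Another is the exact Hölder exponent at which local uniqueness begins. Finally, our example uses two dimensions for Aronsson's function and two for the arc, so dimensions two and three need a different idea.

## References

[1] S. N. Armstrong, C. K. Smart and S. J. Somersille, "An infinity Laplace equation with gradient term and mixed boundary conditions," *Proc. Amer. Math. Soc.* 139 (2011), 1763–1776.

[2] G. Aronsson, "On certain singular solutions of the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$," *Manuscripta Math.* 47 (1984), 133–151.

[3] P. Assouad, "Plongements lipschitziens dans $\mathbb R^n$," *Bull. Soc. Math. France* 111 (1983), 429–448.

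[4] G. Barles and J. Busca, "Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term," *Comm. Partial Differential Equations* 26 (2001), 2323–2337.

[5] E. N. Barron, L. C. Evans and R. Jensen, "The infinity Laplacian, Aronsson's equation and their generalizations," *Trans. Amer. Math. Soc.* 360 (2008), 77–101.

[6] A. Biswas and H.-H. Vo, "Liouville theorems for infinity Laplacian with gradient and KPP type equation," arXiv:2003.10056.

[7] L. A. Caffarelli, "A Harnack inequality approach to the regularity of free boundaries. Part I," *Rev. Mat. Iberoamericana* 3 (1987), 139–162.

[8] M. G. Crandall, H. Ishii and P.-L. Lions, "User's guide to viscosity solutions of second order partial differential equations," *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[9] R. Jensen, "Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient," *Arch. Rational Mech. Anal.* 123 (1993), 51–74.

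[10] R. López-Soriano, J. C. Navarro-Climent and J. D. Rossi, "The infinity Laplacian with a transport term," *J. Math. Anal. Appl.* 398 (2013), 752–765.

[11] J. N. Mather, "Examples of Aubry sets," *Ergodic Theory Dynam. Systems* 24 (2004), 1667–1723.

[12] J. Nash, "$C^1$ isometric imbeddings," *Ann. of Math.* 60 (1954), 383–396.

[13] Y. Peres, G. Pete and S. Somersille, "Biased tug-of-war, the biased infinity Laplacian, and comparison with exponential cones," *Calc. Var. Partial Differential Equations* 38 (2010), 541–564.

[14] Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, "Tug-of-war and the infinity Laplacian," *J. Amer. Math. Soc.* 22 (2009), 167–210.

[15] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[16] H. Whitney, "A function not constant on a connected set of critical points," *Duke Math. J.* 1 (1935), 514–517.

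## Appendix

### A. Proofs for §II

*Proof (Lem. II.2).* For $A>0$, the function $\varphi=A\vartheta(|\cdot-Y|)$ has nonzero gradient off $Y$, and
$$\Delta_\infty\varphi=-(M+1)|D\varphi|^3.$$
So $u-\varphi$ has no interior maximum. This proves item 1, the case $A=0$ following by a limit. Item 2 is item 1 on the punctured ball.

For item 3, suppose that $u\le u(X_0)$ on the ball of radius $3r$ about $X_0$, and that $u(Y)<u(X_0)$ for some $Y$ with $|Y-X_0|<r$. Item 2 on the ball of radius $2r$ about $Y$ gives $u(X_0)<u(X_0)$, a contradiction. ∎

*Proof (Lem. II.4).* Choose $A$ with $|f(X)-f(Y)|\le A\vartheta(|X-Y|)$ on $\partial\Omega$. Let $\mathcal S$ be the set of subsolutions in $C(\overline\Omega)$ that are at least $w$, and at most $f$ on $\partial\Omega$. Put $u=\sup\mathcal S$.

Fix $Y\in\partial\Omega$. By Lem. II.2.1, every member of $\mathcal S$ is at most $f(Y)+A\vartheta(|\cdot-Y|)$. Also $\max\{w,\ f(Y)-A\vartheta(|\cdot-Y|)\}$ belongs to $\mathcal S$. Hence $u$ attains the values $f$ continuously. By Lem. II.2.2 the members of $\mathcal S$ are locally equi-Lipschitz, so $u\in C(\overline\Omega)$.

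A continuous supremum of subsolutions is a subsolution [8, Lem. 4.2]. If $u$ were not a supersolution, we could raise it locally by taking its maximum with a smooth subsolution [8, Lem. 4.4]. The result would lie in $\mathcal S$, which is impossible. ∎

*Proof (Lem. II.5).* Let $u-\varphi$ have a local maximum at $X_0$, which we may assume strict. As $\delta\downarrow0$, the function
$$u-\varphi+\delta(|y_1|+|y_2|)$$
has local maxima $X_\delta\to X_0$. They are not on $\Sigma$, because $u-\varphi$ is $C^1$. At $X_\delta$ we therefore have $D^2u\le D^2\varphi$ and $|Du-D\varphi|\le2\delta$. Insert these in the classical inequality and let $\delta\to0$. ∎

### B. Proof of Lem. IV.4

*Item 1.* Take a Whitney decomposition of $\mathbb R^{n-1}\setminus\Gamma$ into cubes $Q$, with its partition of unity $\phi_Q$ [15, Ch. VI]. The supports have bounded overlap. On the support of $\phi_Q$ we have $\operatorname{diam}Q\asymp\rho$ and $|\nabla^l\phi_Q|\lesssim\rho^{-l}$. Let $\gamma(t_Q)$ be a point of $\Gamma$ nearest to $Q$, and put
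$$g=\sum_Qt_Q\phi_Q,\qquad h=\sum_Q(\operatorname{diam}Q)^\kappa\phi_Q.$$
On $\Gamma$ put $g(\gamma(t))=t$ and $h=0$.

If $w$ is in the support of $\phi_Q$, then $|\gamma(t_Q)-\gamma(t)|\lesssim d$. Hence $|t_Q-t|\lesssim d^\sigma$, which gives the bound on $g-t$. For the derivatives, write $\nabla^lg=\sum_Q(t_Q-t)\nabla^l\phi_Q$ with $\gamma(t)$ nearest to $w$. The bounds on $h$ are immediate. Since $\sigma,\kappa>1$, both functions are $C^1$, with zero gradient on $\Gamma$.

*Item 2.* Mollify $\gamma$ at a scale that is a small multiple of $2^{-j\sigma}$. This gives smooth curves $\gamma_j$ with
$$|\gamma_j-\gamma|\le2^{-j-1},\qquad|\gamma_j^{(i)}|\lesssim2^{j(i\sigma-1)}\quad(i\geq1).$$
Let $\phi$ be smooth, zero on $[0,1]$ and constant on $[5,\infty)$, with $\phi'>0$ on $(1,5)$. Put
$$W(t,w)=\sum_{j\ge0}2^{-j\nu}\phi\big(2^j|w-\gamma_j(t)|\big).$$
The derivative $\partial_t^i\nabla^l$ of the $j$-th term is $O(2^{-j(\nu-i\sigma-l)})$. So the series converges in $C^1$.

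The $j$-th term vanishes if $2^jd<\frac12$, and is locally constant if $2^jd>\frac{11}2$. This gives smoothness where $d>0$, and all the upper bounds.

Where the $j$-th term has nonzero gradient, $|w-\gamma_j|\ge2^{-j}$. Hence
$$(w-\gamma)\cdot(w-\gamma_j)\ge\tfrac12|w-\gamma_j|^2.$$
Every term therefore contributes nonnegatively to both $W$ and $(w-\gamma)\cdot\nabla W$. The term with $2\le2^jd<4$ contributes $\gtrsim d^\nu$ to both. ∎

### C. Proof of Prop. IV.5

Throughout, $w=(x,z^2)$, $t=F$ and $d=|w-\gamma(t)|$. We write $\partial'$ for the derivative in the last coordinate of $w$, and $o(1)$ for a quantity that tends to zero with $r_0$. Put
$$\lambda=1-2t-\partial_tW=1+o(1).$$
We shall use
$$z^2\le\rho\le d\lesssim\rho+z^{1/\sigma},\qquad|(1-h)z_1-z_2|=|t-g|\lesssim d^\sigma.\tag{10}$$
For the upper bound on $d$, let $\gamma(t')$ be nearest to $w$. Then $|t-t'|\le|t-g|+|g-t'|\lesssim z+\rho^\sigma$, so $|\gamma(t)-\gamma(t')|\lesssim z^{1/\sigma}+\rho$.

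**Item 1.** The $C^1$ regularity and the values at the origin are clear. We have
$$V_0-U_0=t^2+W+z_1(z_2-2h).$$
If $z_2\ge2h$, the last term is nonnegative. Otherwise (10) gives $z_1\lesssim d^\kappa$. The last term is then at least $-Cd^{2\kappa}\ge-W/2$, since $2\kappa>\nu$.

In both cases $V_0-U_0\ge t^2+W/2$. This vanishes only if $t=0$ and $w=\gamma(0)=0$, that is, at the origin. Also $W\gtrsim z^{2\nu}\gtrsim|y|^{11}$.

**Item 2.** Let $\Phi$ be $F$ or $G$, and let $u$ be the corresponding function of $X$. By the chain rule, $u$ has the form in Def. IV.2 with
$$p_i=c_i=\partial_{z_i}\Phi+2z\,\partial'\Phi,\qquad Du=(\nabla_x\Phi,\ c_1\eta_1,\ c_2\eta_2).$$
The entries of $S$ are second derivatives of $(x,z_1,z_2)\mapsto\Phi$, multiplied by at most two factors $\eta_i$. By Lem. IV.4 and $\rho\ge z^2$, the derivatives up to order three are $O(z^{-C})$. This gives tameness.

Explicitly,
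$$\begin{aligned}(c_1,c_2)&=(1-h,\ -1)+O(z)&&\text{for }F,\\(c_1,c_2)&=(\lambda(1-h)+2h,\ -\lambda)+O(z)&&\text{for }G.\end{aligned}\tag{11}$$
This gives the bounds on the gradients.

**Item 3.** Put $A=\rho^{\sigma-1}+z$. Since $\nu-1\geq\sigma$, (10) gives $|\nabla W|\lesssim d^{\nu-1}\lesssim A$. Hence $|\nabla\Phi|\lesssim A$ for both $\Phi=F$ and $\Phi=G$.

Define a vector $Z=(Z_w,Z_1,Z_2)$ by
$$Z_i=c_i\eta_i^2,\qquad Z_w=\big(\nabla_x\Phi,\ 2z(Z_1+Z_2)\big).$$
Then $|Z_i|\lesssim z^{1/2}$ and $|Z_w|\lesssim A$. Formula (2) becomes
$$\Delta_\infty u=D^2\Phi[Z,Z]+2\partial'\Phi\,(Z_1+Z_2)^2+\tfrac13(c_1^3+c_2^3),$$
where $D^2\Phi$ is the Hessian in $(w,z_1,z_2)$. The second term is $O(z)$. By (11), the third is $-h+O(h^2+z)$ for $F$, and $\lambda^2(2-\lambda)h+O(h^2+z)$ for $G$.

It remains to show that
$$|D^2\Phi[Z,Z]|\lesssim\rho^{1.97}+z^{0.86}.\tag{12}$$
This suffices because $\rho^{1.97}=o(1)\,h$.

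Note that $A^2\lesssim\rho^{1.98}+z^2$. For either choice of $Z$, both $D^2F[Z,Z]$ and $D^2(hz_1)[Z,Z]$ are bounded by a constant times
$$(\rho^{\sigma-2}+z\rho^{\kappa-2})A^2+\rho^{\kappa-1}Az^{1/2}\lesssim\rho^{1.97}+z.$$
Here we used $\rho\ge z^2$ and $Az^{1/2}\le A^2+z$. This proves (12) for $F$.

For $G$, let $Q$ be the derivative of $F$ along $Z$. Then $Q^2\lesssim(A^2+z^{1/2})^2\lesssim\rho^{3.96}+z$, and
$$\begin{aligned}D^2G[Z,Z]={}&\lambda D^2F[Z,Z]+2D^2(hz_1)[Z,Z]-2Z_1Z_2\\&-(2+\partial_t^2W)Q^2-2Q\,\nabla\partial_tW\cdot Z_w-\nabla^2W[Z_w,Z_w].\end{aligned}$$
The derivatives $\nabla\partial_tW$ and $\nabla^2W$ are bounded. So the last two terms are $O(Q^2+A^2)$. Finally,
$$|\partial_t^2W|\lesssim d^{-0.07}\le\rho^{-0.07}\le z^{-0.14}.$$
Hence $|\partial_t^2W|\,Q^2\lesssim\rho^{3.89}+z^{0.86}$. This proves (12).

**Item 4.** Let $y\neq0$. We have $DU_0=\lambda DV_0-E$, where
$$E=\big(\nabla_xW-2z_1\nabla_xh,\ \ (z_2-2h+e)\eta_1,\ \ (z_1+e)\eta_2\big)$$
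and $e=2z(\partial'W-2z_1\partial'h)$. By (10), $|e|\lesssim d^\kappa$.

Fix $\mu\in\mathbb R$, and define $\delta\ge0$ by $\delta^2=|E-\mu DV_0|$. We claim that $\delta^2\gtrsim z^3$. We may assume $\delta\le1$.

Call an index $i$ *large* if $|\eta_i|>\delta$. If $i$ is not large, then $z_i\lesssim\delta^4$. So the claim holds if neither index is large. For a large index, divide the corresponding component of $E-\mu DV_0$ by $\eta_i$. With $c_1,c_2$ the coefficients of $V_0$, this gives
$$z_2=\mu c_1+O(d^\kappa+\delta)\ \ \text{if 1 is large},\qquad z_1=\mu c_2+O(d^\kappa+\delta)\ \ \text{if 2 is large}.$$
Recall that $c_1=1+o(1)$ and $c_2=-1+o(1)$.

- If both indices are large, eliminating $\mu$ gives $z\lesssim d^\kappa+\delta$.
- If exactly one is large, the other $z_i$ is $O(\delta)$. Then (10) again gives $z\lesssim d^\kappa+\delta$.

In both cases we conclude that
$$z+|\mu|\lesssim d^\kappa+\delta.\tag{13}$$

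Since $|\nabla F|+|\nabla h|\lesssim d^{\kappa-1}$, the $x$ components now give
$$|\nabla_xW|\lesssim\delta+d^{2\kappa-1}.$$
The last coordinate of $w-\gamma(t)$ is $z^2$. So Lem. IV.4.2 and (13) yield
$$d^{\nu-1}\lesssim|\nabla_xW|+z^2d^{\nu-2}\lesssim\delta+d^{2\kappa-1}.$$
Because $\nu<2\kappa$ and $d=o(1)$, this implies $d^{\nu-1}\lesssim\delta$. As $\kappa/(\nu-1)>2/3$, (13) gives $z\lesssim\delta^{2/3}$. This is the claim.

The distance from $DU_0$ to the line through $DV_0$ is therefore $\gtrsim z^3\asymp|y|^4$. Multiplying by $|DV_0|\gtrsim|y|^{1/3}$ proves item 4.

**Item 5.** On $\mathcal O$ we have $\rho^\kappa\lesssim z^{0.86}$, so $A\lesssim z^{0.4}=o(1)\,|y|^{1/3}$. By (11), both gradients then equal $(0,\eta_1,-\eta_2)+o(1)\,|y|^{1/3}$. Their inner product is thus $\gtrsim|y|^{2/3}$. ∎
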